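\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}


\title{Class numbers and valuations of ideals in $\ZZ_p^d$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Greenberg predicts that in a $\ZZ_p^d$-tower of global fields,
the $p$-adic valuation of the $n$-th class number is eventually a polynomial in
$p^n$ and $n$. Wan proved it for function fields, using Crew's work on $p$-adic
L-functions and Monsky's theory of power series on semi-algebraic sets of roots
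of unity. We give a short proof that uses neither. The main step is an induction
on $d$, which becomes elementary once a single power series is replaced by an
arbitrary ideal of the Iwasawa algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $d$ a positive integer and $K$ a global field. Let
$K_\infty/K$ be a Galois extension with group $G\cong\ZZ_p^d$ in which only
finitely many primes ramify. The fixed fields $K_n$ of the subgroups $G^{p^n}$
form a $\ZZ_p^d$-tower
$$K=K_0\subset K_1\subset\cdots\subset K_\infty,\qquad
\Gal(K_n/K)\cong(\ZZ/p^n\ZZ)^d.$$
Write $h_n$ for the class number of $K_n$. For a function field, this means the
number of divisor classes of degree zero. The expected growth of the $p$-adic
valuation $v_p(h_n)$ is described by a conjecture of Greenberg, recorded in
section 7 of \cite{CM}.

\begin{Con}\label{Greenberg}
For large $n$, the integer $v_p(h_n)$ is given by a polynomial in $p^n$ and $n$
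with rational coefficients and total degree at most $d$.
\end{Con}

For $d=1$ this is Iwasawa's formula \cite{Iw}, whose function field version is
found in Mazur--Wiles \cite{MW} and Gold--Kisilevsky \cite{GK}. For larger $d$,
the leading terms of $v_p(h_n)$ were obtained by Cuoco--Monsky \cite{CM} and
Monsky \cite{Mo2} for number fields, and Li--Zhao \cite{LZ} carried the method
over to function fields. The exact formula is open for number fields; see the
introduction of \cite{Ka}. For function fields it is the following theorem
\cite[Theorem 1.3]{Wa}.

\begin{Thm}[Wan]\label{main}
Suppose that $K$ is a function field of characteristic $p$. Then there exists
$E(x,y)\in\QQ[x,y]$, with total degree at most $d$ and degree at most $1$ in $y$,
such that
$$v_p(h_n)=E(p^n,n)$$
for every sufficiently large $n$.
\end{Thm}

Wan writes $h_n$ as a product of L-values of characters of $G$ and sorts the
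characters by their ramification locus. He interpolates each family of L-values
by a power series in $d$ variables, using Crew's work \cite{Cr} on a conjecture
of Katz. The polynomial then comes from Theorem 5.6 of Monsky \cite{Mo1}, which
sums the valuations of a power series over a semi-algebraic set of $p$-power
roots of unity. Towers containing the constant $\ZZ_p$-extension are treated
separately.

The interpolation can also be obtained from Stickelberger elements, as in
\cite{KLT} and \cite[section 3]{ABBL}. The main difficulty therefore lies in
Monsky's theorem, whose proof in \cite{Mo1} rests on a theory of semi-algebraic
sets and on counting their points. The later analogues of Theorem \ref{main} for
graphs \cite{DV, Ka} and for links \cite{TU} also quote Monsky at this step.

The purpose of this paper is to give a short proof of Theorem \ref{main} that
includes this step. From arithmetic we quote only the class number formula and
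the fact that abelian L-functions of non-constant characters are polynomials.
Constant subextensions are allowed throughout, and the base field is never
changed.

The idea is to sum valuations of \emph{ideals}. Specialize all but one of the
variables of a power series at roots of unity. The result has Iwasawa invariants
$\mu$ and $\lambda$, and one must understand how they depend on the
specialization. The invariant $\mu$ is the valuation of an ideal $A$ in $d-1$
variables. We observe that $\lambda$ can be read off from the valuations of $A$
and of one further ideal $B$. Thus a statement about all ideals can be proved by
induction on $d$, without describing the sets on which $\lambda$ takes a given
value. Ideals also absorb the ramification conditions, through the one-line
identity \eqref{cut}.

To our knowledge these two uses of ideals are new. The other ideas are older.
The sorting by ramification locus is Wan's, and the Euler product in section 3 is
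the usual Stickelberger series. The estimate by a dominant term in section 4 is
the classical one behind Iwasawa's formula. The compactness of the space of
$\ZZ_p$-quotients of $G$ goes back to Greenberg \cite{Gr}. Choosing coordinates
in which one root of unity has much larger order than the others goes back to
Monsky \cite{Mo1}; see also Serban \cite{Se}. For principal ideals, Theorem
\ref{ideal} below is equivalent to a case of Monsky's theorem.

\section{The class number formula}

From now on, $K$ is a function field of characteristic $p$ with constant field
$\FF_q$, and $v_p$ is the valuation on $\CC_p$ with $v_p(p)=1$. Let $X$ be the
group of continuous characters $\chi:G\to\CC_p^*$ of finite order, and write
$p^{o(\chi)}$ for the order of $\chi$. The characters of $\Gal(K_n/K)$ are those
with $o(\chi)\le n$.

For each prime $x$ of $K$, let $H_x\subseteq G$ be the inertia group, and fix a
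Frobenius element $\Frob_x\in G$, which is determined modulo $H_x$. The
ramification locus
$$S(\chi)=\{x:\chi(H_x)\ne1\}$$
is contained in the finite set $\Sigma$ of primes that ramify in the tower. Put
$$L(\chi,s)=\prod_{x\notin S(\chi)}\frac{1}{1-\chi(\Frob_x)s^{\deg x}}.$$
Let $\FF$ be the constant field of $K_\infty$, which may be finite or infinite.
Let $G^0=\Gal(K_\infty/K\FF)$, and choose $\sigma\in G$ acting on $\FF$ as the
$q$-th power map. We call $\chi$ \emph{constant} if $\chi(G^0)=1$.

We use two classical facts; see \cite[Chapters 5 and 9]{Ro} and
\cite[Chapter VII, \S\S6--7, and Chapter XIII]{We}.
\begin{itemize}
\item[(a)] If $M$ is a global function field with constant field $\FF_Q$, then
its zeta function, with degrees taken over $\FF_Q$, has the form
$$Z(M,s)=\prod_y\frac1{1-s^{\deg y}}=\frac{P(M,s)}{(1-s)(1-Qs)},$$
where $P(M,s)\in\ZZ[s]$ and $P(M,1)$ is the class number of $M$.
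\item[(b)] If $\chi\in X$ is not constant, then $L(\chi,s)$ is a polynomial.
\end{itemize}
We can therefore define
$$\ell(\chi)=\begin{cases}
P(K,\chi(\sigma))&\text{if $\chi$ is constant},\\
L(\chi,1)&\text{otherwise}.
\end{cases}$$

Let $\FF_{q^r}$ be the constant field of $K_n$. Then
$$Z(K_n,s^r)=\prod_{o(\chi)\le n}L(\chi,s),$$
since a prime $x$ with $g$ primes of residue degree $f$ above it contributes
$(1-s^{f\deg x})^{-g}$ to each side. The constant characters in this product are
those of $\Gal(K\FF_{q^r}/K)$. For them $L(\chi,s)=Z(K,\chi(\sigma)s)$, and
$\chi(\sigma)$ runs once through the $r$-th roots of unity. The denominators
given by (a) thus multiply to $(1-s^r)(1-q^rs^r)$, which is also the denominator
on the left. Cancelling it and setting $s=1$, we get
\begin{equation}\label{class}
h_n=\prod_{o(\chi)\le n}\ell(\chi).
\end{equation}
In particular, $\ell(\chi)\ne0$ for every $\chi\in X$.

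To study the factors, we use the Iwasawa algebra $\Lambda=\ZZ_p[[G]]$. A basis
$\gamma_1,\dots,\gamma_d$ of $G$ identifies it with $\ZZ_p[[T_1,\dots,T_d]]$,
where $T_i=\gamma_i-1$. It is a Noetherian local ring, compact and metrizable.
Each $\chi\in X$ extends to a continuous $\ZZ_p$-algebra homomorphism
$\chi:\Lambda\to\CC_p$. The following definition makes sense for any group
$G\cong\ZZ_p^d$ with $d\ge0$.

\begin{Def}
For an ideal $I$ of $\Lambda$ and $\chi\in X$, put
$$w_I(\chi)=\begin{cases}
\min_{f\in I}v_p(\chi(f))&\text{if }\chi(I)\ne0,\\
0&\text{if }\chi(I)=0.
\end{cases}$$
The generating series of $I$ is
$$F_I(z)=\sum_{\chi\in X}w_I(\chi)z^{o(\chi)}\in\QQ[[z]].$$
\end{Def}

Theorem \ref{main} reduces to the following two statements. The first is
arithmetic, and the second concerns only the ring $\Lambda$.

\begin{Thm}\label{values}
The function $\chi\mapsto v_p(\ell(\chi))$ on $X$ is a finite $\ZZ$-linear
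combination of functions $w_I$.
\end{Thm}

\begin{Thm}\label{ideal}
Let $G\cong\ZZ_p^d$ with $d\ge0$, and put
$$D_d(z)=\prod_{i=0}^{d-1}(1-p^iz)(1-p^{i+1}z).$$
Then $D_d(z)F_I(z)\in\QQ[z]$ for every ideal $I$ of $\Lambda$.
\end{Thm}

Indeed, \eqref{class} and these two theorems give
$$\sum_{n\ge0}v_p(h_n)z^n
=\frac1{1-z}\sum_{\chi\in X}v_p(\ell(\chi))z^{o(\chi)}
=\frac{U(z)}{(1-p^dz)\prod_{i=0}^{d-1}(1-p^iz)^2}$$
for some $U(z)\in\QQ[z]$. By partial fractions, there are rational numbers
$a_i,b_i$ such that for all large $n$,
$$v_p(h_n)=a_dp^{dn}+\sum_{i=0}^{d-1}(a_i+b_in)p^{in}.$$
This is Theorem \ref{main}, with both degree bounds. We prove Theorem
\ref{values} in section 3 and Theorem \ref{ideal} in section 4.

\section{$p$-adic L-values}

We first interpolate the numbers $\ell(\chi)$ by finitely many elements of
$\Lambda$. The element $\theta=P(K,\sigma)\in\Lambda$ satisfies
$\chi(\theta)=\ell(\chi)$ for every constant $\chi$. Next, for each subset
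$S\subseteq\Sigma$, including the empty set, expand
$$\prod_{x\notin S}\frac1{1-\Frob_x s^{\deg x}}
=\sum_{j\ge0}c_{S,j}s^j\in\Lambda[[s]].$$
Since $\Lambda$ is compact, the sequence of partial sums
$c_{S,0}+\cdots+c_{S,j}$ has a convergent subsequence. Let $\theta_S$ be the
limit of one such subsequence. If $\chi$ is not constant and $S(\chi)=S$, then
$\sum_j\chi(c_{S,j})s^j=L(\chi,s)$ is a polynomial by (b). Hence $\chi$ maps all
but finitely many of the partial sums to $L(\chi,1)$. By continuity,
$$\chi(\theta_S)=\ell(\chi).$$

It remains to restrict each of these elements to the characters it serves. Let
$V$ be the $\ZZ$-span of the functions $w_I$. For a subgroup $H$ of $G$, put
$\delta_H(\chi)=1$ if $\chi(H)\ne1$, and $\delta_H(\chi)=0$ otherwise. Let $J$ be
the ideal generated by the elements $h-1$ with $h\in H$, so that $\chi(J)\ne0$
exactly when $\delta_H(\chi)=1$. For every ideal $I$,
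\begin{equation}\label{cut}
\delta_Hw_I=w_{I^2J}-w_{IJ}.
\end{equation}
In fact, both sides vanish at $\chi$ if $\chi(I)=0$ or $\chi(J)=0$. At any other
$\chi$, the right side is $(2w_I+w_J)-(w_I+w_J)$. Thus $V$ is stable under
multiplication by $\delta_H$ and by $1-\delta_H$. Since $\ell$ never vanishes, we
have
$$v_p(\ell)=(1-\delta_{G^0})\,w_{(\theta)}
+\delta_{G^0}\sum_{S\subseteq\Sigma}w_{(\theta_S)}
\prod_{x\in S}\delta_{H_x}\prod_{x\in\Sigma\setminus S}(1-\delta_{H_x}).$$
The right side lies in $V$, which proves Theorem \ref{values}.

\section{Stability of valuations of ideals}

Write $\varphi_n=\varphi(p^n)$ for the number of roots of unity of order $p^n$.
A character of order $p^n$ maps the Iwasawa algebra onto $\ZZ_p[\zeta]$, where
$\zeta$ has order $p^n$. This is a discrete valuation ring whose uniformizers
have valuation $1/\varphi_n$, and $\zeta-1$ is a uniformizer if $n\ge1$.

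Given a decomposition $G=H\times\gamma^{\ZZ_p}$ with $H\cong\ZZ_p^{d-1}$, we
identify $\chi\in X$ with the pair $(\psi,\zeta)$, where $\psi=\chi|_H$ and
$\zeta=\chi(\gamma)$. The following lemma removes one variable when the order of
$\zeta$ is large compared with that of $\psi$.

\begin{Lem}\label{remove}
Let $G=H\times\gamma^{\ZZ_p}$ as above, and let $I$ be an ideal of $\Lambda$.
There are ideals $A,B$ of $R=\ZZ_p[[H]]$ and an integer $m\ge1$ with the
following property. If $\chi=(\psi,\zeta)$, where $\psi$ has order $p^k$, $\zeta$
has order $p^n$ and $\varphi_n>m\varphi_k$, then
$$w_I(\chi)=w_A(\psi)+\frac{\varphi_k}{\varphi_n}
\big(w_B(\psi)-m\,w_A(\psi)\big).$$
\end{Lem}

\begin{proof}
Write $\Lambda=R[[T]]$ with $T=\gamma-1$, and let $\mm$ be the maximal ideal of
$R$. The coefficients of $T^j$ in the elements of $I$ form an ideal $A_j$ of $R$.
Since $TI\subseteq I$, we have $A_0\subseteq A_1\subseteq\cdots$. As $R$ is
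Noetherian, there is $m\ge1$ with $A_j=A_m$ for all $j\ge m$. Put
$$A=A_m,\qquad B=\prod_{j=0}^{m-1}(A_j+\mm A).$$
If $\psi(A)=0$, then $\psi(B)=0$ and $\chi(I)=0$, so both sides of the formula
vanish.

Assume that $\psi(A)\ne0$. Let $\mu=w_A(\psi)$, and let $\lambda\le m$ be the
least index with $\psi(A_\lambda)=\psi(A)$. Since $\psi(R)$ is a discrete
valuation ring with maximal ideal $\psi(\mm)$, we have
$\psi(A_j)\subseteq\psi(\mm A)$ for $j<\lambda$. So the first $\lambda$ factors
of $B$ have valuation $\mu+1/\varphi_k$ at $\psi$, and the others have valuation
$\mu$. This gives
\begin{equation}\label{wB}
w_B(\psi)=m\mu+\frac{\lambda}{\varphi_k}.
\end{equation}
Now take $f=\sum_jf_jT^j\in I$, so that $f_j\in A_j$ and
$$\chi(f)=\sum_{j\ge0}\psi(f_j)(\zeta-1)^j.$$
Here $v_p(\zeta-1)=1/\varphi_n$, because $\varphi_n>1$ forces $n\ge1$. The terms
with $j<\lambda$ have valuation at least $\mu+1/\varphi_k$, which exceeds
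$\mu+\lambda/\varphi_n$ since $\varphi_n>m\varphi_k$. The terms with $j>\lambda$
have valuation at least $\mu+(\lambda+1)/\varphi_n$. The term with $j=\lambda$
has valuation at least $\mu+\lambda/\varphi_n$, with equality for some $f\in I$
because $\psi(A_\lambda)=\psi(A)$. Therefore
\begin{equation}\label{wI}
w_I(\chi)=\mu+\frac{\lambda}{\varphi_n}.
\end{equation}
Eliminating $\lambda$ from \eqref{wB} and \eqref{wI} gives the lemma.
\end{proof}

We now prove Theorem \ref{ideal} by induction on $d$. For $d=0$ there is only one
character, so $F_I$ is a constant. Let $d\ge1$ and fix $I$. For a finite cyclic
subgroup $C$ of $X$, put
$$\Phi_C(z)=\sum_{\chi:\ C\subseteq\langle\chi\rangle}w_I(\chi)z^{o(\chi)}.$$
Call $C$ \emph{bad} if $D_d(z)\Phi_C(z)$ is not a polynomial. Since
$\Phi_{\{1\}}=F_I$, we must show that the trivial subgroup is not bad.

Only finitely many cyclic subgroups $C'$ of $X$ contain $C$ with index $p$, and a
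cyclic subgroup strictly containing $C$ contains exactly one of them. Hence
$\Phi_C-\sum_{C'}\Phi_{C'}$ is the contribution of the generators of $C$, which
is a polynomial. So if $C$ is bad, then some $C'$ is bad.

Suppose that the trivial subgroup is bad. We then obtain a chain of bad cyclic
groups $C_0\subset C_1\subset\cdots$ with $|C_j|=p^j$. Their union $C_\infty$ is
isomorphic to $\QQ_p/\ZZ_p$. Let $H$ be the common kernel of the characters in
$C_\infty$. By Pontryagin duality, $G/H$ has character group $C_\infty$ and is
isomorphic to $\ZZ_p$. Thus $G=H\times\gamma^{\ZZ_p}$ for some $\gamma$, and
$H\cong\ZZ_p^{d-1}$. Take $A,B,m$ from Lemma \ref{remove}, and choose $N\ge1$
with $\varphi_N>m$. We shall compute $\Phi_{C_N}$ and find that $C_N$ is not bad.

Let $\chi=(\psi,\zeta)$, where $\psi$ has order $p^k$ and $\zeta$ has order
$p^n$. The group $\langle\chi\rangle\cap C_\infty$ is generated by $\chi^{p^k}$
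and has order $p^{\max(n-k,0)}$. So $C_N\subseteq\langle\chi\rangle$ exactly when
$n\ge k+N$. In that case $o(\chi)=n$ and
$\varphi_n\ge\varphi_N\varphi_k>m\varphi_k$, so the lemma applies. For each
$\psi$ and $n$ there are $\varphi_n$ choices of $\zeta$. Writing $k=o(\psi)$, we
get
$$\Phi_{C_N}(z)=\sum_\psi\ \sum_{n\ge k+N}
\Big(\varphi_nw_A(\psi)+\varphi_k\big(w_B(\psi)-m\,w_A(\psi)\big)\Big)z^n,$$
where $\psi$ runs over all continuous characters of $H$ of finite order. Now
$\varphi_n=\varphi_Np^{n-N}$ for $n\ge N$, and $\varphi_k=\frac{p-1}{p}p^k$
unless $\psi=1$. Summing the geometric series in $n$ gives
$$\Phi_{C_N}(z)=\frac{\varphi_Nz^N}{1-pz}F_A(pz)
+\frac{z^N}{1-z}\Big(c+\frac{p-1}{p}\big(F_B(pz)-mF_A(pz)\big)\Big),$$
where $c=(w_B(1)-m\,w_A(1))/p$ corrects the term $\psi=1$. By induction,
$F_A(pz)$ and $F_B(pz)$ become polynomials when multiplied by $D_{d-1}(pz)$.
Since
$$D_d(z)=(1-z)(1-pz)D_{d-1}(pz),$$
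the product $D_d(z)\Phi_{C_N}(z)$ is a polynomial. This contradicts the badness
of $C_N$. The proof of Theorem \ref{ideal}, and with it that of Theorem
\ref{main}, is complete.

\section{Stability in other towers}

Theorem \ref{ideal} and the identity \eqref{cut} involve no arithmetic. Together
with the partial fraction argument of section 2, they show the following. Let
$I$ be an ideal of $\Lambda$, and let $Y\subseteq X$ be a finite Boolean
combination of sets $\{\chi:\chi(H)=1\}$, where $H$ runs over subgroups of $G$.
Then
$$\sum_{\chi\in Y,\ o(\chi)\le n}w_I(\chi)$$
is eventually a polynomial in $p^n$ and $n$, with the degree bounds of Theorem
\ref{main}. For principal $I$, this is the case of Monsky's theorem that is
applied to towers of graphs in \cite{DV} and \cite{Ka}, so our argument can be
used there too. Monsky's theorem allows more general sets $Y$, which Theorem
\ref{main} does not require.

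The method does not settle Conjecture \ref{Greenberg} for number fields, where we
have no general substitute for \eqref{class} and Theorem \ref{values}. Nor does
it reach the conjectures in \cite[section 5]{Wa} on non-abelian $p$-adic Lie
towers, since the induction uses one-dimensional characters.

\end{document}
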